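\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{KPZ in Liouville Quantum Gravity, One Square at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Duplantier--Sheffield theorem relating the Euclidean and quantum scaling exponents of a random fractal, for all $0\le\gamma<2$, with quantum balls defined by the Liouville measure itself. Near a small square this measure is a lognormal variable times an independent remainder. All we use about the remainder is that its mean is bounded and that it has a fixed chance of not being small. No rooted measure, Brownian motion, stopping time or tail estimate is needed. The boundary relation follows by halving one exponent. The same count of squares also recovers the circle-average form of the theorem and its duality $\gamma\gamma'=4$.
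\end{abstract}
\maketitle

\textit{Introduction.} Polyakov's Liouville theory \cite{Pol} describes a random surface by an area element $e^{\gamma h(z)}dz$ on a planar domain, where $h$ is a Gaussian free field (GFF). Knizhnik, Polyakov and Zamolodchikov \cite{KPZ} predicted that an exponent $x$ measured in the plane and its counterpart $\Delta$ measured on the surface satisfy
\begin{equation}\label{kpz}
x=\frac{\gamma^2}{4}\Delta^2+\Bigl(1-\frac{\gamma^2}{4}\Bigr)\Delta .
\end{equation}

Duplantier and Sheffield \cite{DS09,DS11} turned (\ref{kpz}) into a theorem about fractals independent of $h$. They root the field at a point sampled from the quantum measure, identify the circle averages around that point with a drifted Brownian motion, and stop this motion when a surrogate for the mass of the ball reaches a given level. Their Letter \cite{DS09} takes the surrogate as the definition of mass. To treat the actual mass, \cite[Sec.~4]{DS11} adds tail estimates that compare the two; see also \cite{Gar,BP}. Aru \cite[Sec.~7]{Aru20} later gave a compact proof based on the moments of the random radius of a quantum ball. Analogs of (\ref{kpz}) for other notions of dimension appear in \cite{BS,RV,BJRV,Aru15,GHPR}.

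Here we prove the theorem for the actual mass without studying the law of the random radius. We fix a Euclidean square and ask how much of its mass sits at points whose quantum ball is larger than the square. Jensen's inequality bounds the answer from above, and the density of one Gaussian variable bounds it from below. It then remains to count squares.

Several ingredients are borrowed. Splitting off a lognormal factor is the usual scaling argument for multiplicative chaos \cite{BM,RV}. Fractional moments are summed over covers in \cite{BS,RV,Aru15}, and squares are counted by means of circle averages in \cite{GHPR}. The scale used in our lower bound is the dominant one found in \cite{DS09,DS11}. What appears to be new is the reduction (\ref{sandwich}) below, together with the observation that it makes the crude bound (\ref{good}) sufficient.

\textit{Liouville measure and scaling exponents.} Let $D\subset\mathbb C$ be bounded and simply connected. Let $h$ be the zero boundary GFF on $D$, that is, the standard Gaussian on the Sobolev space $H(D)=H^1_0(D)$ with inner product $(f,g)_\nabla=(2\pi)^{-1}\int\nabla f\cdot\nabla g$. Write $B_\varepsilon(z)$ for the open disc and $h_\varepsilon(z)$ for the average of $h$ on its boundary.

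We take the construction of the measure as known \cite{Kah,DS11,Ber}. For $0\le\gamma<2$ the limit
\[
\mu=\mu_h=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}dz
\]
exists in probability, weakly inside $D$, and
\begin{equation}\label{mean}
\E\mu(A)=\int_A C(z;D)^{\gamma^2/2}dz ,
\end{equation}
where $C(z;D)$ is the conformal radius. Nothing else about $\mu$ will be quoted. It is immediate from the definition that adding a continuous function $\varphi$ to the field multiplies $\mu$ by $e^{\gamma\varphi}$. Likewise, dilating the domain and the field by $r$ multiplies masses by $r^{\gamma Q}$, where $\gamma Q:=2+\gamma^2/2$.

The \textit{quantum ball} of area $\delta$ at $z$ is the open disc centered at $z$ of radius
\[
R_\delta(z)=\sup\{\varepsilon:\mu(B_\varepsilon(z))\le\delta\}.
\]
Let $X$ be a deterministic or random subset of a fixed compact set $K\subset D$, independent of $h$, and put $d(z)=\dist(z,X)$. The points of $D$ whose Euclidean or quantum ball meets $X$ form the sets
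\[
X_\varepsilon=\{z:d(z)<\varepsilon\},\qquad X^\delta=\{z:d(z)<R_\delta(z)\}.
\]

\textbf{Theorem} \cite{DS09}, \cite[Thm.~1.4]{DS11}. \textit{Let $0\le\gamma<2$. If $\E|X_\varepsilon|=\varepsilon^{2x+o(1)}$ as $\varepsilon\to0$, then $\E\mu(X^\delta)=\delta^{\Delta+o(1)}$ as $\delta\to0$, where $\Delta$ is the nonnegative root of (\ref{kpz}).}

The set $K$ is explicit in \cite{DS11} and tacit in \cite{DS09}; an example below shows why it is needed. We do not treat the further extension in \cite{DS11} from sets to arbitrary families of balls.

For $\gamma=0$ there is nothing to prove, so let $\gamma>0$. Since $X$ is nonempty with positive probability, $0\le x\le1$. The function
\[
\xi(q)=\gamma Qq-\gamma^2q^2/2
\]
has $\xi'>0$ on $[0,1]$ and rises there from $0$ to $2$. Relation (\ref{kpz}) reads
\begin{equation}\label{kpz2}
\xi(1-\Delta)=2-2x .
\end{equation}

\textit{GFF near a small square.} Let $r_0=\dist(K,\partial D)/3$ and $r_1=r_0/10$. Call a square $S$ \textit{admissible} if its side $r$ is at most $r_1$ and its center $p$ is within $r_0$ of $K$. All constants and error terms below are uniform in such $S$ and in $\delta$. Put $B=B_{3r}(p)$ and $t=\log(r_0/3r)$. The function
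\[
f(y)=\min\bigl\{t,\ \log_+(r_0/|y-p|)\bigr\}
\]
lies in $H(D)$ and has $(f,f)_\nabla=t$. It equals $t$ on $B$, so it is orthogonal to $H(B)$. The projection of $h$ on $f$ is therefore constant on $B$, equal to the centered Gaussian $Z=(h,f)_\nabla$ of variance $t$.

By the Markov property \cite{She}, the projection of $h$ on $H(B)$ is a zero boundary GFF $h^B$ on $B$, and $h-h^B$ is harmonic in $B$. Hence
\begin{equation}\label{split}
h=Z+h^B+\psi\quad\text{on }B,
\end{equation}
with $\psi$ harmonic. The three terms come from orthogonal subspaces, so they are independent, and $\psi$ has the same law as $-\psi$. On $B$ we can thus write
\[
\mu=W\nu,\qquad W=r^{\gamma Q}e^{\gamma Z},\qquad \nu=e^{\gamma\psi}\nu_0,
\]
where $\nu_0=r^{-\gamma Q}\mu_{h^B}$, and $W$ is independent of $\nu$. Since $\E e^{q\gamma Z}=e^{\gamma^2q^2t/2}$, and by (\ref{mean}),
\begin{equation}\label{moments}
\E W^q\asymp r^{\xi(q)},\qquad \E\nu(B)=\frac{\E\mu(B)}{\E W}\asymp1 .
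\end{equation}

By scaling, the law of $\nu_0(S)$ does not depend on $S$, and $\nu_0(S)$ is not almost surely zero. By Cauchy--Schwarz, at least one of the two integrals $\int_S e^{\pm\gamma\psi}d\nu_0$ is at least $\nu_0(S)$. Both have the law of $\nu(S)$. So for a small constant $c>0$,
\[
\P\bigl(\nu(S)\ge c\bigr)\ge\tfrac12\P\bigl(\nu_0(S)\ge c\bigr)\ge2c .
\]
Markov's inequality and (\ref{moments}) give a constant $L$ with $\P(\nu(B)>L)\le c$. Therefore
\begin{equation}\label{good}
\P\bigl(\nu(S)\ge c,\ \nu(B)\le L\bigr)\ge c .
\end{equation}

\textit{Quantum balls in one square.} Define
\[
F_\delta(S)=\E\,\mu\{z\in S:R_\delta(z)>2r\}.
\]
If $\mu(B)\le\delta$, every $z\in S$ has $R_\delta(z)\ge3r-|z-p|>2r$. If even one $z\in S$ has $R_\delta(z)>2r$, its quantum ball contains $S$, so $\mu(S)\le\delta$. Consequently
\begin{equation}\label{sandwich}
\E\bigl[\mu(S)1_{\mu(B)\le\delta}\bigr]\le F_\delta(S)\le\E\bigl[\mu(S)1_{\mu(S)\le\delta}\bigr].
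\end{equation}
The second inequality holds for any square, admissible or not.

Fix $q\in[0,1]$. The right side of (\ref{sandwich}) is at most $\delta^{1-q}\,\E W^q\,\E[\nu(S)^q]$. Jensen's inequality and (\ref{moments}) give
\begin{equation}\label{up}
F_\delta(S)\lesssim\delta^{1-q}r^{\xi(q)}\quad\text{for all }\delta>0 .
\end{equation}

This bound is sharp when $\delta=r^{\xi'(q)}=r^{\gamma Q-\gamma^2q}$. Suppose that the event in (\ref{good}) occurs and that $\delta/2L\le W\le\delta/L$. Then $\mu(B)\le\delta$ and $\mu(S)\ge c\delta/2L$. The condition on $W$ is independent of that event. It places $Z$ in an interval of fixed length around $\gamma qt+O(1)$, so its probability is $\asymp t^{-1/2}e^{-\gamma^2q^2t/2}$. The left side of (\ref{sandwich}) is thus at least $\delta\,r^{\gamma^2q^2/2+o(1)}$ as $r\to0$, that is,
\begin{equation}\label{low}
F_\delta(S)\ge\delta^{1-q}r^{\xi(q)+o(1)}\quad\text{for }\delta=r^{\xi'(q)} .
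\end{equation}

\textit{KPZ proof.} Tile the plane by half-open squares of side $r\le r_1$, and let $N(r)$ be the number that meet $X$. These squares lie in $X_{2r}$, and together with their neighbors they cover $X_r$. Hence
\[
\E N(r)=r^{2x-2+o(1)} .
\]

For the lower bound, take $q=1-\Delta$ and define $r$ by $\delta=r^{\xi'(q)}$. In a square that meets $X$ we have $d(z)<2r$, so each of its points with $R_\delta(z)>2r$ belongs to $X^\delta$. By the independence of $X$ and $h$, (\ref{low}) and (\ref{kpz2}),
\[
\E\mu(X^\delta)\ge\E N(r)\,\delta^{\Delta}r^{2-2x+o(1)}=\delta^{\Delta+o(1)} .
\]

For the upper bound we may assume $x>0$, since $\E\mu(D)<\infty$. Fix $q\in(1-\Delta,1]$, so that $\xi(q)>2-2x$, and sort the points of $X^\delta$ by their distance to $X$.

The set $\{d=0\}$ has zero area almost surely, because $x>0$. By (\ref{mean}) and independence it carries no mass.

The far points, with $d(z)\ge4r_1$, have $R_\delta(z)>2r_1$. Finitely many squares of side $r_1$ cover $D$, and by (\ref{sandwich}) each contributes at most $\delta$.

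Every other point satisfies $2r\le d(z)<4r$ for one $r=2^{-k}r_1$, $k\ge0$, and so has $R_\delta(z)>2r$. The set $\{2r\le d<4r\}$ is covered by $O(N(r))$ admissible squares of side $r$, which depend only on $X$. By (\ref{up}),
\[
\E\mu(X^\delta)\lesssim\delta+\delta^{1-q}\sum_{r=2^{-k}r_1}r^{\xi(q)}\,\E N(r)\lesssim\delta^{1-q},
\]
since the series converges geometrically. Letting $q\downarrow1-\Delta$ completes the proof. \textbf{QED}

\textit{Boundary KPZ.} Let $D$ have piecewise linear boundary, and let $h$ be a free boundary GFF. Now $\mu=\lim\varepsilon^{\gamma^2/4}e^{\gamma h_\varepsilon(z)/2}dz$ on $\partial D$, with semicircle averages. Let $I$ be a closed segment in the interior of one side, and $K$ a compact subset of the interior of $I$. For $\gamma<2$ the limit exists and $\E\mu(dz)\asymp dz$ on $I$ \cite[Sec.~6]{DS11}, \cite{Ber}. For $X\subset K$ independent of $h$, define $X_\varepsilon$ and $X^\delta$ as subsets of $I$. (The rest of $\partial D$ would add only $O(\delta)$, like the far points above.) We show that $\E|X_\varepsilon|=\varepsilon^{\tilde x+o(1)}$ implies $\E\mu(X^\delta)=\delta^{\tilde\Delta+o(1)}$, with $(\tilde x,\tilde\Delta)$ related by (\ref{kpz}).

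First fix the additive constant by $(h,\rho)=0$, where $\rho$ is a smooth probability density with compact support in $D$. Choose $r_0$ so that, for $p\in I$ within $r_0$ of $K$, the set $B_{r_0}(p)\cap D$ is a half-disc that has its diameter in $I$ and avoids the support of $\rho$. Squares become intervals, and $B$ becomes a half-disc. Now $(f,f)_\nabla=t/2$, so the projection of $h$ on $f$ equals, on $B$, a Gaussian $Z$ of variance $2t$. The Markov property of the free boundary field \cite[Ch.~6]{BP} gives (\ref{split}), where $h^B$ is free on the diameter and zero on the arc, and $\psi$ extends harmonically across the diameter. The factors of $\mu$ are
\[
W=r^{\gamma Q/2}e^{\gamma Z/2},\qquad \nu=r^{-\gamma Q/2}e^{\gamma\psi/2}\mu_{h^B}.
\]
Both the mean and the variance of $\log W$ have been halved. Thus (\ref{moments})--(\ref{low}) hold, by the same proofs, with $\xi/2$ in place of $\xi$. Since $\E N(r)=r^{\tilde x-1+o(1)}$, the count gives $\xi(1-\tilde\Delta)/2=1-\tilde x$, which is (\ref{kpz2}).

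Another normalization, such as mean zero on $D$, multiplies $\mu$ by $e^\zeta$, where $\zeta$ is Gaussian and has bounded covariance with $h_\varepsilon(z)$ near $I$. By Fatou's lemma, $\E[e^{\lambda\zeta}\mu(I)]<\infty$ for every real $\lambda$. So for any $\eta>0$, the event $|\zeta|>\eta\log(1/\delta)$ contributes less than any power of $\delta$, for either measure. Off this event, the new mass of the quantum neighborhood lies between $\delta^{\eta}\mu(X^{\delta^{1+\eta}})$ and $\delta^{-\eta}\mu(X^{\delta^{1-\eta}})$. The exponent is therefore unchanged.

\textit{Circle-average balls.} The proofs above are complete. We now check that the count also yields the surrogate statement of \cite{DS09}. The surrogate is not monotone in the radius, so a maximal inequality is needed. It is the martingale of \cite{DS09} used as an inequality, and no novelty is claimed for this step.

In that formulation the mass of $B_\varepsilon(z)\subset D$ is replaced by $m(z,\varepsilon)=\pi\varepsilon^{\gamma Q}e^{\gamma h_\varepsilon(z)}$, and the pair $(z,h)$ is weighted by $e^{\gamma h_\eta(z)}dz$ with $\eta\to0$. Write $C=C(z;D)$. The covariance of $h_\varepsilon(z)$ and $h_{\varepsilon'}(z)$ is $\log(C/\max\{\varepsilon,\varepsilon'\})$, and an exponential weight shifts the mean of a Gaussian by a covariance. So $z$ has density proportional to $C^{\gamma^2/2}$, and under the conditional law $\P_z$,
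\[
m(z,\varepsilon)=\pi C^{\gamma Q}e^{\gamma\mathcal B_u-(\gamma Q-\gamma^2)u},\qquad u=\log(C/\varepsilon),
\]
with $\mathcal B$ a standard Brownian motion.

Let $R_\delta$ be the supremum of the radii $\varepsilon\le\dist(z,\partial D)$ with $m(z,\varepsilon)\le\delta$. Only points with $\dist(z,\partial D)>r_0$ can have a ball that meets $K$. For these, requiring $m=\delta$ instead changes $R_\delta$ only if the largest disc has $m<\delta$, which is less likely than any power of $\delta$. Put $F_\delta(S)=\int_S C^{\gamma^2/2}\,\P_z(R_\delta>2r)\,dz$.

If $q\in[0,1]$ and $\xi(q)\le2$, then $m^{q-1}$ is a submartingale in $u$, with mean $(\pi C^{\gamma Q})^{q-1}e^{(2-\xi(q))u}$. Doob's inequality gives
\begin{equation}\label{doob}
\P_z(R_\delta>\varepsilon)\le\Bigl(\frac{\delta}{\pi C^{\gamma Q}}\Bigr)^{1-q}\Bigl(\frac C\varepsilon\Bigr)^{2-\xi(q)} .
\end{equation}
This implies (\ref{up}), and it bounds the far points by $O(\delta^{1-q})$. For $\delta=r^{\xi'(q)}$, the event $m(z,3r)\le\delta$ says that $\mathcal B_u\le-\gamma(1-q)u+O(1)$. Its probability is
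\[
r^{\gamma^2(1-q)^2/2+o(1)}=\delta^{1-q}r^{\xi(q)-2+o(1)},
\]
which gives (\ref{low}). The count now shows that the ball meets $X$ with probability $\delta^{\Delta+o(1)}$.

Inequality (\ref{doob}) also shows that $K$ cannot be omitted from this statement. Let $D$ be a square and $X$ the set of centers of its Whitney squares, so that $x=1/2$. On a Whitney square of side $\ell$ we have $C\asymp\ell$, and $d(z)$ is comparable to the distance to the center. By (\ref{doob}), this square contributes $O(\delta^{1-q}\ell^{\gamma Qq})$ for $0<q\le1$. There are $O(1/\ell)$ squares of each dyadic side $\ell$, so the total is $O(\delta^{1-q})$ for every $q\in(1/\gamma Q,1]$. But (\ref{kpz2}) would require $1-\Delta>1/\gamma Q$.

\textit{Duality.} For $\gamma>2$ the surrogate $m$ and the weighted law still make sense. Now $\xi$ rises from $0$ to $2$ on $[0,4/\gamma^2]$, with $\xi'>0$ there, and the circle-average argument applies with this interval in place of $[0,1]$. (For $x=0$, the upper bound is (\ref{doob}) with $q=4/\gamma^2$ and $\varepsilon\to0$.) The exponent is $\Delta_\gamma=1-q$, where $q\in[0,4/\gamma^2]$ solves $\xi(q)=2-2x$. In both regimes, then, $\alpha=\gamma(1-\Delta_\gamma)$ is the smaller root of
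\[
Q\alpha-\alpha^2/2=2-2x .
\]
Since $Q=2/\gamma+\gamma/2$ is the same for $\gamma$ and for $\gamma'=4/\gamma$, we obtain $\gamma(1-\Delta_\gamma)=\gamma'(1-\Delta_{\gamma'})$, the duality relation of \cite{Kle,DS09}.

\end{document}
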